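# Superquadratic Encoding Complexity of Multicast Network Coding

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many nodes must perform coding when a source multicasts $h$ packets to $k$ receivers in an acyclic network. Langberg, Sprintson and Bruck showed that $h^3k^2$ encoding nodes always suffice and that $\Omega(h^2k)$ are sometimes needed. Whether the lower bound is tight has been open even for two receivers.

We settle this question in the negative by constructing networks that need $\Omega(h^{\log_2 5}k)$ encoding nodes, where $\log_2 5>2.32$. We also show that for every fixed $k\ge2$ the worst case is $h^{\alpha+o(1)}$ for one constant $\alpha\in[\log_25,3]$, whose value we do not determine. Finally, we improve the known bounds for networks with cycles and for networks with two sources.

**Keywords:** Network coding, encoding complexity, disjoint paths, alternating paths.

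## 1 Introduction

We consider the *encoding complexity* of multicast. An instance consists of a directed multigraph with unit-capacity links, a source $s$, receivers $t_1,\dots,t_k$ and a rate $h$. It is *feasible* if there are $h$ link-disjoint paths from $s$ to each receiver. Paths to different receivers may share links. Ahlswede et al. [1] proved that an acyclic instance is feasible if and only if some network code, over a large enough alphabet, delivers the same $h$ packets to all receivers.

A node other than $s$ is *forwarding* if each outgoing link that it uses copies one of its incoming links. Otherwise it is *encoding*. Let $E(h,k)$ be the largest number of encoding nodes that a feasible acyclic instance can require, when the code and the alphabet are chosen optimally. Langberg, Sprintson and Bruck [8] proved that
$$\Omega(h^2k)\le E(h,k)\le h^3k^2 .$$
Bérczi et al. [2] recently recalled the gap between these bounds as an open problem. The gap in $h$ is already present for $k=2$, where later work [7, 11] improved only constant factors.

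For two receivers, the question is how often two flows can be forced to join and separate. Guruganesh, Iglesias, Ravi and Sanità [6] analyze two flows that share capacity in a single-sink network design problem. They record the shared segments in a *split graph*, decompose that graph into *alternating paths*, and use these paths as a new routing. We take the same view, and show that in a minimal acyclic network the alternating paths and the two flows play completely symmetric roles. Any operation that makes the two flows meet once more can therefore also be applied to a flow and the alternating paths. Applying all three versions at every scale gives our lower bound.

### 1.1 Our results

1. We prove that for all $h,k\ge 2$,
$$E(h,k)\ \ge\ \tfrac1{25}\lfloor k/2\rfloor\,h^{\log_25}$$
(Theorem 2.7). The networks are explicit, and the bound holds for nonlinear codes over every alphabet.

2. We show that there is a constant $\alpha\in[\log_25,3]$ such that $E(h,k)=h^{\alpha+o(1)}$ for every fixed $k\ge2$ (Theorem 3.1).

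3. For networks that become acyclic after deleting $B$ links, the bound of [8] is $(2B+1)h^3k^2$. We improve it to $\binom k2(B+h)h^2$. For $B\ge h$ we also give a lower bound of $\Omega(Bh^{1.32})$ with two receivers (Theorem 4.2).

4. Han [7] studies the number $\mathcal M(m,n)$ of unavoidable mergings between flows of values $m\le n$ with separate sources. It is known that $2mn-m-n+1\le \mathcal M(m,n)\le mn(m+n)/2$ [7, 11]. We prove that $\Omega(m^{1.32}n)\le\mathcal M(m,n)\le\frac32m^2n$ (Theorem 4.3).

5. **Open Questions.** Our results rule out a quadratic answer, but they do not close the gap of [8]. We have no reason to think that $\log_25$ is the true exponent, and we do not improve the cubic upper bound for acyclic multicast. We expect that bound to be loose too.

**Conjecture 1.** $\alpha<3$.

### 1.2 Related work

Fragouli and Soljanin [4] solved the case $h=2$. Tavory, Feder and Ron [9] conjectured that $E(h,k)$ is always finite, which was proved in [8]. Han [7] recast the problem in terms of mergings of disjoint paths, and showed by a recursion on $m$ that $\mathcal M(m,n)$ is linear in $n$ for fixed $m$.

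The closest work is that of Xu, Shang and Han [11]. They proved $E(h,2)\ge(h-1)^2$ and computed several small values, including $E(4,2)=9$. Their examples beat planar grids by a factor approaching two. Our construction makes a gain of this kind compound across scales.

Alternating paths appear before [6] in [7, 10, 11], and in a related form in the work of Chekuri and Chuzhoy [3], where they serve to prove upper bounds. In undirected graphs, Xu and Han [10] showed that two systems of $m$ and $n$ vertex-disjoint paths need only $O(mn)$ branching vertices. By our results, the analogous statement fails in acyclic digraphs. The product in Section 3 is a lexicographic substitution, similar to those used for ordered triples by Gowers and Long [5].

## 2 The lower bound for the two receiver case

In this section we describe all minimal instances with two receivers, and then use the description to build large ones.

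### 2.1 Simplifying Assumptions

A *merge* is a node with two incoming links and one outgoing link. A *fork* has one incoming link and two outgoing links. A feasible instance is **reduced** if:

- the source has exactly $h$ links, all outgoing, and each receiver has exactly $h$ links, all incoming;
- every other node is a merge or a fork;
- deleting any link destroys feasibility.

The following reduction is from [8].

**Lemma 2.1.** $E(h,k)$ is the largest number of merges in a reduced acyclic instance.

**Proof.** In a reduced instance every merge must encode. Otherwise one of its incoming links could be deleted without affecting the code, although this deletion makes the instance infeasible.

Conversely, take any feasible instance. Attach a new source and new receivers to the old ones by $h$ parallel links each. Replace each old node by a gadget with a binary out-tree for every incoming link, a binary in-tree for every outgoing link, and a link from each out-tree to each in-tree, using distinct leaves. Delete links as long as feasibility is kept. Then discard isolated nodes and suppress nodes with one incoming and one outgoing link. The result is reduced and acyclic.

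It has a code by [1]. We may assume that forks only forward, since any function they apply can be applied at the next merge or receiver instead. This gives a code for the original instance in which a node encodes only if its gadget contains a merge. ∎

### 2.2 Understanding the structure of a reduced instance

Fix a reduced instance with two receivers, possibly with cycles. For $i=1,2$, fix a flow $F_i$ consisting of $h$ link-disjoint paths from $s$ to $t_i$.

#### 2.2.1 Splits and Alternating Paths

By minimality, every link is used. Give a link color 1 if only $F_1$ uses it, color 2 if only $F_2$ uses it, and color 3 if both do.

A flow cannot use both links entering a merge. So these links have colors 1 and 2, and the outgoing link has color 3. Likewise, a fork is entered in color 3 and left in colors 1 and 2. Links at $s$ have color 3 and links at $t_i$ have color $i$, so all neighbors of $s,t_1,t_2$ are forks. Every other link joins a fork and a merge.

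The links of color 3 are the *splits* of [6]. The *alternating paths* go forward along color 1 and backward along color 2. Thus the two flows and the alternating paths are obtained by omitting colors 2, 1 and 3, respectively.

#### 2.2.2 Weaves

A **colored graph** is a finite bipartite multigraph with a proper edge coloring by $1,2,3$. Its two sides are called forks and merges. Colors are read modulo 3, and when we write an edge as $uv$, the fork is $u$.

A colored graph has **rate $h$** if every merge has degree 3 and there are $h$ more forks than merges. In that case each color is missing at exactly $h$ forks.

**Definition 2.2.** For a colored graph $W$, let $D_i$ be the orientation in which edges of color $i$ point from merge to fork and all other edges point from fork to merge. We call $W$ a **weave** if $D_1$, $D_2$ and $D_3$ are all acyclic.

For $W$ of rate $h$, let $\mathcal N(W)$ be the following network. Start from $D_3$. Add a link of color 3 from $s$ to each fork missing color 3. For $i=1,2$, add a link of color $i$ to $t_i$ from each fork missing color $i$.

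The next lemma is the rerouting criterion of [7, 8], stated so that the symmetry between the three colors is visible.

**Lemma 2.3.** The reduced instances of rate $h$ with two receivers are exactly the networks $\mathcal N(W)$ in which $W$ has rate $h$ and $D_1,D_2$ are acyclic. Such a network is acyclic if and only if $W$ is a weave.

**Proof.** By Section 2.2.1, every reduced instance has the form $\mathcal N(W)$. In any $\mathcal N(W)$, the links of colors 1 and 3 form an $s$–$t_1$ flow $F_1$ of value $h$. Its residual graph on the nodes of $W$ is $D_1$. The same holds for $F_2$ and $D_2$.

Every $s$–$t_1$ flow of value $h$ agrees with $F_1$ on the links at $s,t_1,t_2$, so it differs from $F_1$ by a circulation in $D_1$. If $D_1$ and $D_2$ are acyclic, both flows are therefore unique. Together they use every link, so no link can be deleted.

Suppose instead that $D_1$ has a cycle. The cycle leaves some merge, and it can do so only along color 1. Augmenting $F_1$ along the cycle frees this link. Since $F_2$ does not use it either, the instance is not reduced. The case of $D_2$ is symmetric.

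Finally, the cycles of $\mathcal N(W)$ are those of $D_3$. ∎

Let $A(h)$ be the largest number of nodes in a weave of rate $h$. Lemmas 2.1 and 2.3 give
$$E(h,2)=\frac{A(h)-h}{2}.\tag{1}$$
Adding an isolated fork raises the rate by one, so $A(h)$ and $E(h,2)$ are nondecreasing.

#### 2.2.3 Good Edges

We will certify that a colored graph is a weave by drawing it in three dimensions.

**Definition 2.4.** A **layout** gives each node $x$ integer coordinates $(x[1],x[2],x[3])$ such that every edge $uv$ of color $i$ satisfies
$$v[i]\le u[i]\qquad\text{and}\qquad u[j]<v[j]\ \text{ for } j\ne i.\tag{2}$$

Coordinate $i$ never decreases along $D_i$, and it increases on every arc leaving a fork. Hence a colored graph with a layout is a weave.

We also need to identify the edges next to which extra nodes can be inserted.

**Definition 2.5.** Fix a layout of a weave of rate $h$, and let $\varepsilon\in\{+1,-1\}$. An edge $uv$ of color $i$ is **$\varepsilon$-good** if:

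- (G1) $u[i]=v[i]$;
- (G2) the neighbor $p$ of $u$ along color $i-\varepsilon$, if it exists, satisfies $v[i+\varepsilon]<p[i+\varepsilon]$;
- (G3) the neighbor $q$ of $v$ along color $i+\varepsilon$ satisfies $q[i-\varepsilon]<u[i-\varepsilon]$.

Exchanging colors 1 and 2, together with coordinates 1 and 2, preserves layouts and turns $(-1)$-good edges into $(+1)$-good edges.

### 2.3 The Construction

Let $W$ be a weave of rate $h$ with $N$ nodes, a layout, and a set $\Gamma$ of $g$ edges that are $(+1)$-good. We build a colored graph $W'$ in two steps. For nodes $u,v,p,q$ of $W$, the capitals $U,V,P,Q$ denote their positions multiplied by 10.

**Step 1: doubling.** Replace each node $x$ by three nodes $x_1,x_2,x_3$ on the same side as $x$ and one node $x_*$ on the other side. Join $x_*$ to $x_i$ by a *star edge* of color $i$. Replace each edge $uv$ of color $i$ by the two *copies* $u_jv_j$ with $j\ne i$, both of color $i$. For a fork $u$ and a merge $v$, the new positions are
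$$\begin{aligned}
u_*&=U+(6,6,6), & u_1&=U+(6,5,2), & u_2&=U+(2,6,5), & u_3&=U+(5,2,6),\\
v_*&=V, & v_1&=V+(0,4,1), & v_2&=V+(1,0,4), & v_3&=V+(4,1,0).
\end{aligned}$$

**Step 2: crossing.** Let $uv\in\Gamma$ have color 3. Let $p$ be the neighbor of $u$ along color 2, and let $q$ be the neighbor of $v$ along color 1. Add a fork $f$ and a merge $m$ at
$$f=(V[1]+1,\ U[2]+4,\ U[3]+3),\qquad m=f+(1,1,0).$$
Remove the copies $u_1p_1$ and $q_2v_2$, and add the edges
$$q_2m,\ fv_2\ \text{ of color 1},\qquad u_1m,\ fp_1\ \text{ of color 2},\qquad fm\ \text{ of color 3}.$$
If $p$ does not exist, ignore the two edges that involve $p_1$. For edges of $\Gamma$ of the other colors, do the same with all colors, subscripts and coordinates shifted cyclically.

For color 3, this step makes a path of $F_1$ and a path of $F_2$ share a new link. For the other two colors, it does the same to a flow path and an alternating path.

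The crossings do not interfere with each other. Indeed, let $uv$ be any edge of $W$, of color $i$. Then:

> $(*)$ The copy $u_{i-1}v_{i-1}$ can be removed only by the edge of color $i+1$ at $u$. The copy $u_{i+1}v_{i+1}$ can be removed only by the edge of color $i-1$ at $v$.

**Lemma 2.6.** $W'$ is a weave of rate $2h$ with $4N+2g$ nodes. The positions above form a layout with at least $3N-g$ edges that are $(-1)$-good.

**Proof.** After each step the coloring is proper and every merge has degree 3. Step 1 multiplies the number of nodes by four and doubles the excess of forks over merges. Step 2 adds $g$ forks and $g$ merges. This gives the rate and the size.

Both steps are invariant under the cyclic shift, so it is enough to prove the two remaining claims for color 3.

**Claim 1.** The positions form a layout.

**Proof.** The star edges $u_3u_*$ and $v_*v_3$ satisfy (2) by inspection.

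Let $uv$ be an edge of $W$ of color 3. Then $V[3]\le U[3]$, and $V[j]\ge U[j]+10$ for $j=1,2$. All offsets lie in $[0,6]$, so the copies $u_1v_1$ and $u_2v_2$ satisfy (2) in coordinates 1 and 2. In coordinate 3 they need $V[3]+1\le U[3]+2$ and $V[3]+4\le U[3]+5$, and both hold.

Now suppose $uv\in\Gamma$. The edge $fm$ satisfies (2) by definition. The other four new edges require the following inequalities.

| edge (color) | coordinate 1 | coordinate 2 | coordinate 3 |
|---|---|---|---|
| $q_2m$ (1) | $V[1]+2\le Q[1]+2$ | $Q[2]+6<U[2]+5$ | $Q[3]+5<U[3]+3$ |
| $fv_2$ (1) | $V[1]+1\le V[1]+1$ | $U[2]+4<V[2]$ | $U[3]+3<V[3]+4$ |
| $u_1m$ (2) | $U[1]+6<V[1]+2$ | $U[2]+5\le U[2]+5$ | $U[3]+2<U[3]+3$ |
| $fp_1$ (2) | $V[1]+1<P[1]$ | $P[2]+4\le U[2]+4$ | $U[3]+3<P[3]+1$ |

The inequality $V[1]+1<P[1]$ follows from (G2), and $Q[2]+6<U[2]+5$ follows from (G3). The others follow from (2) for the edges $uv$, $up$ and $qv$ of $W$, together with the equality $U[3]=V[3]$ from (G1). ∎

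**Claim 2.** The following edges of $W'$ are $(-1)$-good:

- (a) the edge $fm$ of every crossing;
- (b) the star edge $u_iu_*$ of a fork $u$, unless $u$ has an edge of color $i-1$ in $\Gamma$;
- (c) the star edge $v_*v_i$ of a merge $v$, unless $v$ has an edge of color $i+1$ in $\Gamma$.

**Proof.** All these edges satisfy (G1). For color 3 and $\varepsilon=-1$, condition (G2) asks that the fork's neighbor along color 1 exceed the merge in coordinate 2. Condition (G3) asks that the merge's neighbor along color 2 lie below the fork in coordinate 1.

(a) The two neighbors are $v_2$ and $u_1$. We have $v_2[2]=V[2]>U[2]+5=m[2]$ and $u_1[1]=U[1]+6<V[1]+1=f[1]$.

(b) Suppose that $u$ has no edge of color 2 in $\Gamma$. By $(*)$, the node $u_3$ either misses color 1 or keeps its copy $u_3r_3$, where $r$ is the neighbor of $u$ along color 1. Since $r[2]>u[2]$, we get $r_3[2]>u_*[2]$, which is (G2). Condition (G3) reads $u_2[1]<u_3[1]$, and it holds because $2<5$.

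(c) Condition (G2) reads $v_1[2]>v_3[2]$, and it holds because $4>1$. Suppose that $v$ has no edge of color 1 in $\Gamma$. By $(*)$, the node $v_3$ keeps its copy $r_3v_3$, where $r$ is the neighbor of $v$ along color 2. Since $r[1]<v[1]$, we get $r_3[1]<v_*[1]$, which is (G3). ∎

There are $3N$ star edges, and each edge of $\Gamma$ excludes two of them. Hence Claim 2 provides at least $g+(3N-2g)=3N-g$ good edges. This proves the lemma. ∎

**Theorem 2.7.** For all $h,k\ge2$, we have $E(h,k)\ge\frac1{25}\lfloor k/2\rfloor\,h^{\log_25}$.

**Proof.** Start from a single fork, which has rate 1. Apply Lemma 2.6 repeatedly, exchanging colors and coordinates 1 and 2 after each round. After $j$ rounds we have a weave of rate $2^j$ with $N_j$ nodes and $g_j$ chosen good edges, where
$$N_0=1,\quad g_0=0,\qquad N_{j+1}=4N_j+2g_j,\quad g_{j+1}=3N_j-g_j.$$
By induction,
$$N_j=\frac{6\cdot5^j+(-2)^j}{7},\qquad g_j=\frac{3\,(5^j-(-2)^j)}{7}.$$
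For $j\ge1$ we have $2^j\le\frac25 5^j$, and hence $N_j\ge\frac455^j$. The weave therefore has $(N_j-2^j)/2\ge5^{j-1}$ merges. Taking $j=\lfloor\log_2h\rfloor$ gives $E(h,2)\ge h^{\log_25}/25$.

For $k$ receivers, take $\lfloor k/2\rfloor$ copies of a worst instance with two receivers and identify their sources. If $k$ is odd, join the last receiver to the source by $h$ links. Any code restricts to a code on each copy, so
$$E(h,k)\ge\lfloor k/2\rfloor\,E(h,2).\tag{3}$$
∎

For $h=2,4,8,16$ the construction has $1,9,49,261$ merges. The first network is the butterfly, and the second attains the exact value found in [11].

## 3 The exponent for $k$ receivers

We prove that the growth in $h$ has a well-defined exponent, and that this exponent does not depend on $k$.

**Theorem 3.1.** There is a constant $\alpha\in[\log_25,3]$ such that $E(h,k)=h^{\alpha+o(1)}$ for every fixed $k\ge2$.

### 3.1 Upper bounds

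The two lemmas in this subsection restate arguments from [7, 8].

Given a weave, fix a topological order $<_i$ of each $D_i$. Let $\{i,j,l\}=\{1,2,3\}$ and delete the edges of color $i$. Every node then has in-degree and out-degree at most one in $D_j$, so each component is a directed path of $D_j$, possibly a single node. We call these components **$i$-paths**. The 3-paths are the alternating paths.

An $i$-path is directed oppositely in $D_j$ and $D_l$. Thus:

> $(**)$ On each $i$-path, the orders $<_j$ and $<_l$ are monotone and opposite to each other.

**Lemma 3.2.** A node of a weave is determined by the 1-path, the 2-path and the 3-path containing it. Consequently $A(h)\le h^3$.

**Proof.** If two nodes shared all three paths, then by $(**)$ the three orders would pairwise disagree on them. This is impossible. A weave of rate $h$ with $M$ merges has $2M+h$ nodes and $M$ edges of each color, so it has exactly $h$ paths of each kind. ∎

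**Lemma 3.3.** $E(h,k)\le\binom k2E(h,2)$.

**Proof.** Take a reduced instance. For each pair of receivers, discard the other receivers, then delete links and suppress nodes until a reduced instance for that pair remains.

Consider a merge of the original instance with incoming links $e$ and $e'$. By minimality, there are receivers $t_i$ and $t_j$ such that every flow of value $h$ to $t_i$ saturates $e$, and every such flow to $t_j$ saturates $e'$. The merge has one outgoing link, so $i\ne j$. Both links survive in the instance for $\{t_i,t_j\}$, and hence so does the merge. ∎

### 3.2 Substitution

**Lemma 3.4.** Let $W$ be a colored graph of rate $h$ with $N$ nodes, and let $H$ be a weave of rate $h'$ with $N'$ nodes. There is a colored graph $W\circ H$ of rate $hh'$ with $NN'$ nodes, in which $D_i$ is acyclic whenever it is acyclic in $W$.

**Proof.** Replace each fork of $W$ by a copy of $H$. Replace each merge by a copy of $H$ with its two sides exchanged. For each edge $uv$ of color $i$, add a perfect matching of color $i$ between the $h'$ forks missing that color in the copy of $u$ and the $h'$ merges missing it in the copy of $v$.

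All merges now have degree 3, and the excess of forks is $hh'$. Inside a copy, $D_i$ is the corresponding orientation of $H$ or its reverse, so it is acyclic there. Between copies, it follows the orientation $D_i$ of $W$. ∎

**Proof of Theorem 3.1.** Let $\alpha=\sup_{t\ge2}\log A(t)/\log t$. By Lemma 3.2, $\alpha\le3$. For every fixed $t\ge 2$, Lemma 3.4 and monotonicity give $A(h)\ge A(t)^{\lfloor\log_th\rfloor}$. Hence $\log A(h)/\log h$ tends to $\alpha$. Theorem 2.7 gives $\alpha\ge\log_25$. The theorem now follows from (1), (3) and Lemma 3.3. ∎

## 4 Cycles and separate sources

In the two variants of this section, one kind of path is much rarer than the other two. Lemma 3.2 is wasteful in that situation, and we first sharpen it.

**Lemma 4.1.** Suppose that a weave has $c_i$ $i$-paths, for $i=1,2,3$. Then it has at most $(c_1+c_2)c_3^2$ nodes. The same holds after any permutation of the colors.

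**Proof.** Fix a 3-path $Z$ and order it by $<_1$. Call a 1-path or a 2-path *open* at $z\in Z$ if it contains nodes $x,x'\in Z$ with $x<_1z\le_1x'$. By $(**)$, these nodes also satisfy $x'\le_2z<_2x$.

**Claim 3.** At each $z\in Z$, at most $c_3$ 1-paths and at most $c_3$ 2-paths are open.

**Proof.** Walk along an open 1-path from $x$ to $x'$. The walk descends in $<_2$, so it follows $D_3$. It therefore traverses edges of color 3 from merge to fork, and these steps descend in $<_1$. So it passes from $\{y:y<_1z\}$ to the complement along an edge of color 2.

Different 1-paths give different such edges. Each of these edges lies on a 3-path, and a 3-path crosses this cut at most once by $(**)$. This bounds the number of open 1-paths.

For an open 2-path, walk from $x'$ to $x$. This walk also follows $D_3$, so it leaves $\{y:y\le_2z\}$ along an edge of color 1. The same count applies. ∎

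Let $y$ be a node of $Z$ other than the first. Let $X$ and $Y$ be its 1-path and its 2-path, and let $z_X$ and $z_Y$ be their first nodes on $Z$. If $z_X=z_Y$, this node equals $y$ by Lemma 3.2. That is impossible, because the predecessor of $y$ on $Z$ lies on $X$ or on $Y$.

If $z_Y<_1z_X$, then $Y$ is open at $z_X$, and we charge $y$ to $X$. Otherwise $X$ is open at $z_Y$, and we charge $y$ to $Y$. By Lemma 3.2 and Claim 3, each path is charged at most $c_3$ times. The two paths through the first node of $Z$ are never charged. Hence
$$|Z|\le1+(c_1+c_2-2)c_3\le(c_1+c_2)c_3 .$$
Summing over all 3-paths proves the bound. The definition of a weave is symmetric in the colors, which gives the last statement. ∎

### 4.1 Networks with cycles

A *feedback set* is a set of links meeting every directed cycle. The reduction in Lemma 2.1 does not increase the minimum size of such a set, and it again confines coding to the merges. To avoid fixing a model of delays, we define $E(h,k,B)$ as the largest number of merges in a reduced instance that has a feedback set of at most $B$ links.

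**Theorem 4.2.** We have $E(h,k,B)\le\binom k2(B+h)h^2$. If $B\ge h\ge2$, then $E(h,2,B)=\Omega(Bh^{\log_25-1})$.

**Proof.** The proof of Lemma 3.3 applies unchanged, so for the upper bound we may assume $k=2$. By Lemma 2.3, the instance is $\mathcal N(W)$ with $D_1$ and $D_2$ acyclic.

Every cycle through a link of color 1 or 2 also uses the link of color 3 entering its tail. So there is a feedback set consisting of at most $B$ edges of $W$ of color 3. Deleting them leaves a weave. Counting nodes and edges as in Lemma 3.2 gives $c_3=h$ and $c_1,c_2\le h+B$. By Lemma 4.1 there are at most $2(B+h)h^2$ nodes, and at most half of them are merges.

For the lower bound, let $t=\lfloor h/2\rfloor$ and $r=\lfloor B/t\rfloor$. Let $W$ have forks $u_0,\dots,u_{r+1}$ and merges $v_1,\dots,v_r$. Join $v_j$ to $u_{j-1}$, $u_{j+1}$ and $u_j$ in colors 1, 2 and 3, respectively. Then $W$ has rate 2. The sequence
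$$u_{r+1},\,u_r,\,v_r,\,u_{r-1},\,v_{r-1},\,\dots,\,u_1,\,v_1,\,u_0$$
is a topological order of $D_1$, and $D_2$ is acyclic by symmetry.

Let $H$ be a weave of rate $t$ with $A(t)$ nodes. Form $W\circ H$, and add an isolated fork if $h$ is odd. By Lemmas 3.4 and 2.3, this defines a reduced instance of rate $h$.

The $rt\le B$ edges of color 3 between copies form a feedback set, because every other link between copies goes from the copy of a fork to the copy of a merge. The number of merges is $(r+1)A(t)-t\ge rA(t)$, which is $\Omega(Bh^{\log_25-1})$ by Theorem 2.7. ∎

### 4.2 Two sources

Consider an acyclic network with distinct terminals $s_1,t_1,s_2,t_2$. Suppose that the minimum $s_1$–$t_1$ cut is $m$ and the minimum $s_2$–$t_2$ cut is $n$. Choose a maximum system of link-disjoint paths for each pair. A *merging* is a link that two of the paths enter from different links. Then $\mathcal M(m,n)$ is the worst case, over all such networks, of the minimum number of mergings [7].

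**Theorem 4.3.** For $m\le n$,
$$\tfrac12\lfloor n/m\rfloor A(m)\ \le\ \mathcal M(m,n)\ \le\ \tfrac12m^2(m+2n).$$
In particular, $\mathcal M(m,n)=\Omega(m^{\log_25-1}n)$.

**Proof.** For the upper bound, apply the reduction of Lemma 2.1, attaching the new terminals by $m$ or $n$ parallel links as appropriate. Project the two flows of the resulting minimal network back to the original one. Each merging then comes from a merge in the in-tree of its link, so it suffices to count merges.

Color the links as in Section 2.2.1. The augmentation argument of Lemma 2.3 shows that the non-terminal nodes form a weave. No link of color 3 meets a terminal, so exactly half of these nodes are merges.

The 2-paths and the 1-paths are the interiors of the flow paths, so $c_2\le m$ and $c_1\le n$. Each 3-path is incident with exactly two links at terminals, and there are at most $2(m+n)$ such links. Thus $c_3\le m+n$. Lemma 4.1 bounds the number of nodes by $(c_1+c_3)c_2^2\le(m+2n)m^2$.

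For the lower bound, take a weave $W$ of rate $m$ with $A(m)$ nodes. In $\mathcal N(W)$, replace the tail of each source link by a new merge, fed by one link from $s_1$ and one from $s_2$. This adds only leaves to $W$, so all three orientations stay acyclic. Both flows are therefore unique, as in Lemma 2.3, and every merge produces a merging. Hence $\mathcal M(m,m)\ge A(m)/2$.

Han [7] proved that $\mathcal M(m,n+n')\ge\mathcal M(m,n)+\mathcal M(m,n')$ for all $m,n,n'$. This gives the stated lower bound. ∎
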